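\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\items}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\dn}{^{\downarrow}}

\title{Self-Maximizing Shares: Simpler Proofs via Max--Min Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods are to be divided among $n$ agents of equal entitlement. A \emph{share} tells each agent, from her valuation alone, how much value she is owed. Babaioff and Feige proved that no feasible share dominates all feasible self-maximizing shares. They also proved that additive valuations admit a feasible, self-maximizing, polynomial-time share worth at least $\frac{2n}{3n-1}$ of the maximin share (MMS), and at least $\frac45$ of it when $n\le4$. For two agents they reached $1-\epsilon$.

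We give short, self-contained proofs of both theorems at full strength. For the negative theorem we include a counterexample to MMS feasibility that needs no numerical verification. For the positive theorem we turn a standard allocation algorithm into a share. A few inequalities then replace the case analyses and the computer-solved integer program of the original proof.
\end{abstract}

\section{Introduction}

When goods cannot be split and money cannot be used, one way to be fair is to promise each agent a value that depends only on her own valuation and on the number of agents. Such a promise is called a share. The best known one, the maximin share (MMS), cannot always be honored for all agents at once, even if their valuations are additive.

Babaioff and Feige~\cite{BF} asked what should take its place. They singled out three requirements. A share should be \emph{feasible}, so that all promises can be kept together. It should be \emph{self-maximizing}, so that a false report cannot improve the worst bundle that an agent may be handed. And it should be computable in polynomial time. They showed that there is no best such share, and that there are good ones. The purpose of this paper is to prove these two facts more simply.

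\subsection{Our Results}

We begin with the main negative result of~\cite{BF}, which is Theorem~1 there.\footnote{Theorem numbers and descriptions of proofs refer to the arXiv version of May 2022.}

\begin{theorem}\label{thm:neg}
Let $\CC$ be a class of valuations that includes every additive valuation, and let $n\ge3$. No share that is feasible for $\CC$ with $n$ agents dominates all shares that are feasible and self-maximizing for $\CC$.
\end{theorem}

The original proof analyzes picking games for general valuations, and then quotes the infeasibility of the MMS. We replace the games by one formula. The quoted fact is the substantial part of the theorem, so we prove it too, by a short argument from linear algebra.

The main positive result of~\cite{BF}, Theorem~3 there, has a much longer proof.

\begin{theorem}\label{thm:pos}
For additive valuations there are feasible, self-maximizing, polynomial-time computable shares with the following guarantees.
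\begin{enumerate}
\item One share is $\frac{2n}{3n-1}$-dominating for every $n$, and $\frac45$-dominating for $n\le4$.
\item For $n=2$ and every fixed $\epsilon>0$, another share is $(1-\epsilon)$-dominating.
\end{enumerate}
For each of them, an acceptable allocation can be computed in polynomial time.
\end{theorem}

Part~1 is proved in~\cite{BF} using \emph{nested shares}. They are computed by dynamic programming, and their feasibility rests on a case analysis for three agents. Their ratio of $\frac45$ requires further analyses for two and three agents, a reduction to fourteen items, and a mixed integer program solved by computer.

We use a different share, for which all these steps are unnecessary. It is computed greedily and allocated by a moving knife, and both ratios come from a single counting inequality. Part~2 keeps the construction of~\cite{BF}, with a shorter analysis. No proof below depends on an outside result.

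\subsection{Related Work}

The MMS is due to Budish~\cite{Bud}. Procaccia and Wang showed that it is infeasible~\cite{PW,KPW}, and smaller examples with larger gaps appear in~\cite{FST,EG}. Our example follows the Procaccia--Wang plan of an array of items with perturbations at separate scales. We choose one perturbation generically instead of specifying it.

Our algorithmic tools are known. Lemma~\ref{lem:pick} is due to Bouveret and Lema\^itre~\cite{BL}. The three reductions and the initial bags in Section~\ref{sec:def} are those of Garg and Taki~\cite{GT}. The normalization and the pigeonhole argument in Lemma~\ref{lem:core} follow Akrami, Garg, Sharma and Taki~\cite{AGST}, whose bound for four agents is $\frac79$. Filling bags with consecutive intervals in a fixed order comes from the nested shares of~\cite{BF}. What we add is a way of making this algorithm into a self-maximizing share with polynomially many cases to check, and its analysis for $n\le4$.

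Ghodsi et al.~\cite{GHSSY} proved by a different argument that $\frac45$-MMS allocations exist for four agents. This does not imply Theorem~\ref{thm:pos}, since a fixed fraction of the MMS is not self-maximizing~\cite{BF}.

The idea of Lemma~\ref{lem:formula} is implicit in~\cite{BF}, and in Feige's proof that the residual maximin share is self-maximizing~\cite{Fei}. That share is feasible but NP-hard to compute. Akrami, Ashuri and Mehlhorn~\cite{AAM} compute in polynomial time a threshold lying between $\frac{2n}{3n-1}\MMS$ and the residual maximin share, with the aim of combining it with envy-based guarantees.

\section{Model}

There are $n$ agents and a set $\items=[m]$ of items. A \emph{valuation} is a monotone function $v$ on subsets of $\items$ with $v(\emptyset)=0$. It is \emph{additive} if the value of a set is the sum of the values of its items. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $\items$. We write $\MMS_n(v)$ for the maximum of $\min_i v(A_i)$ over all allocations.

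\begin{definition}
A \emph{share} for a class $\CC$ of valuations gives a number $s(v,n)\in[0,v(\items)]$ for each $v\in\CC$ and each $n$, and is unchanged by renaming items. A bundle $S$ is \emph{acceptable} for $v$ if $v(S)\ge s(v,n)$.
\begin{itemize}
\item The share is \emph{feasible} if all $v_1,\dots,v_n\in\CC$ admit an \emph{acceptable allocation}, one in which each $A_i$ is acceptable for $v_i$.
\item It is \emph{self-maximizing} if for every true valuation $v\in\CC$ and every report $u\in\CC$,
\[
\min\{v(S):u(S)\ge s(u,n)\}\ \le\ \min\{v(S):v(S)\ge s(v,n)\}.
\]
\item It \emph{dominates} $s'$ if $s\ge s'$ everywhere. It is \emph{$\rho$-dominating} if $s\ge\rho s'$ for every feasible share $s'$.
\end{itemize}
\end{definition}

Giving all agents the same valuation shows that a feasible share never exceeds the MMS. So a share that is at least $\rho\cdot\MMS$ is $\rho$-dominating.

For additive $v$, let $v\dn$ be the additive valuation on $[m]$ in which $j$ is worth the $j$th largest item value of $v$. In this context we call the elements of $[m]$ \emph{ranks}.

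\section{Shares Given by Max--Min Formulas}

A \emph{max--min formula} $\Phi(v)$ is an expression built from the numbers $v(B)$, for $B\subseteq[m]$, using only $\max$ and $\min$. The expression may depend on $m$ and $n$, but not on $v$.

\begin{lemma}\label{lem:formula}
For every max--min formula $\Phi$ and all valuations $u,v$, some set $B$ satisfies $u(B)\ge\Phi(u)$ and $v(B)\le\Phi(v)$.
\end{lemma}
\begin{proof}
By distributivity, $\Phi(v)=\max_F\min_{B\in F}v(B)$, where $F$ ranges over some fixed families of sets. Take an $F$ that attains the maximum for $u$, and a set $B\in F$ that minimizes $v$.
\end{proof}

The next lemma lets us allocate ranks in place of items.

\begin{lemma}[\cite{BL}]\label{lem:pick}
Given additive $v_1,\dots,v_n$ and a partition $(B_1,\dots,B_n)$ of the ranks, one can find in polynomial time an allocation with $v_i(A_i)\ge v_i\dn(B_i)$ for all $i$.
\end{lemma}
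\begin{proof}
For $j=1,\dots,m$, the agent $i$ with $j\in B_i$ takes her best remaining item. Only $j-1$ items are gone, so it is worth at least $v_i\dn(\{j\})$ to her.
\end{proof}

\begin{proposition}\label{prop:sm}
Let $\Phi$ be a max--min formula. A share of the form $\Phi(v)$ is self-maximizing for every class. A share of the form $\Phi(v\dn)$ is self-maximizing for additive valuations.
\end{proposition}
\begin{proof}
It suffices to find a bundle $S$ with $u(S)\ge s(u,n)$ and $v(S)\le s(v,n)$. In the first case this is Lemma~\ref{lem:formula}.

In the second case that lemma gives a set $B$ of ranks with $u\dn(B)\ge s(u,n)$ and $v\dn(B)\le s(v,n)$. Apply Lemma~\ref{lem:pick} to two agents $u,v$ and the partition $(B,[m]\setminus B)$. The first agent gets a bundle $S$ with $u(S)\ge u\dn(B)$. The second gets its complement, worth at least $v\dn([m]\setminus B)$ to her. Hence $v(S)\le v\dn(B)$.
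\end{proof}

\section{No Feasible Share is Dominant}

We first show that any one additive valuation can be promised its full MMS. We then exhibit $n$ such promises that cannot all be kept.

\subsection{A Share Tailored to One Valuation}

\begin{lemma}\label{lem:tailor}
For every $n$ and every additive $u$ there is a share $s_u$, feasible and self-maximizing for every class, with $s_u(u,n)\ge\MMS_n(u)$.
\end{lemma}
\begin{proof}
Let $\mu=\MMS_n(u)$, and let $U$ be the set of valuations obtained from $u$ by renaming items. Put
\begin{equation}\label{eq:tailor}
s_u(v,n)=\max_{u'\in U}\ \min_{S:\,u'(S)\ge\mu}v(S),
\end{equation}
and put $s_u=0=v(\emptyset)$ for all other numbers of agents or items. This is unchanged by renaming, and it is self-maximizing by Proposition~\ref{prop:sm}. Taking $u'=u$ gives $s_u(u,n)\ge\mu$.

Given arbitrary $v_1,\dots,v_n$, let $u_i\in U$ attain the maximum for $v_i$. Every $u_i\dn$ equals $u\dn$, under which the ranks split into $n$ parts worth at least $\mu$. Lemma~\ref{lem:pick} gives an allocation with $u_i(A_i)\ge\mu$ for all $i$. Then $v_i(A_i)\ge s_u(v_i,n)$ by~\eqref{eq:tailor}.
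\end{proof}

\begin{remark}
Formula~\eqref{eq:tailor} implements an idea of~\cite{BF}: credit each agent with the guarantee of her best report. It also yields their Theorem~2. Let $s$ be feasible for a class that is closed under renaming. Let $U$ consist of all valuations on $[m]$ in the class, and replace $\mu$ by $s(u',n)$. The same argument, with feasibility of $s$ in place of Lemma~\ref{lem:pick}, gives a feasible self-maximizing share that dominates $s$.
\end{remark}

\subsection{A Generic Counterexample}

\begin{lemma}\label{lem:example}
For every $n\ge3$ there are additive $v_1,\dots,v_n$ such that every allocation has an agent $i$ with $v_i(A_i)<\MMS_n(v_i)$.
\end{lemma}
\begin{proof}
The items are the points $z\in[n]^n$, and we extend functions on items additively to sets. A \emph{slice} is a set $Z(j,c)=\{z:z_j=c\}$, of size $N=n^{n-1}$. Let $V$ be the real span of the indicators of slices. It consists of the functions $f_1(z_1)+\dots+f_n(z_n)$.

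Choose $w\in V^\perp$ such that $w(S)\ne0$ for every set $S$ whose indicator is not in $V$. This is possible because each of the finitely many such sets excludes only a proper subspace of $V^\perp$. Every slice has $w$-value $0$. Conversely,
\begin{equation}\label{eq:slice}
|S|=N\ \text{ and }\ w(S)=0\quad\Longrightarrow\quad S\text{ is a slice.}
\end{equation}
Indeed, the indicator of such an $S$ has the form $\sum_jf_j(z_j)$. Two nonconstant summands would make it take at least three values. So $S$ is a union of parallel slices, and by its size it is just one.

Next let $p_i(z)=\sum_{j\ne i}\bigl(n\cdot\mathbf 1[z_j=1]-1\bigr)$. Then $p_i(Z(i,c))=0$ for all $c$, while $p_i(Z(j,c))=-N$ if $j\ne i$ and $c\ne1$. Define
\[
v_i(z)=1+\delta\,w(z)+\delta^2p_i(z).
\]
For small enough $\delta>0$ all item values are positive, and $v_i(S)\ge N$ holds exactly when $(|S|,w(S),p_i(S))\ge(N,0,0)$ in lexicographic order. The slices $Z(i,1),\dots,Z(i,n)$ show that $\MMS_n(v_i)\ge N$.

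Suppose that $v_i(A_i)\ge N$ for all $i$. The sizes $|A_i|$ are at least $N$ and sum to $nN$, so all equal $N$. The numbers $w(A_i)$ are then nonnegative and sum to $0$, so all vanish. Hence $p_i(A_i)\ge0$, and by~\eqref{eq:slice} each $A_i$ is a slice. Disjoint slices have a common direction $j$. Every agent $i\ne j$ must therefore hold $Z(j,1)$, which is impossible as there are at least two of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}

Take $v_1,\dots,v_n\in\CC$ from Lemma~\ref{lem:example}. A share $s$ that dominates the $n$ shares $s_{v_i}$ of Lemma~\ref{lem:tailor} has $s(v_i,n)\ge\MMS_n(v_i)$ for every $i$. So it is not feasible. \qed

\section{Polynomial-Time Shares for Additive Valuations}

Both shares in this section have the form $\Phi(v\dn)$. They are therefore unchanged by renaming, and self-maximizing by Proposition~\ref{prop:sm}. By Lemma~\ref{lem:pick}, it is enough to allocate ranks. We may pad $\items$ with items that are worthless to everyone, since deleting them from a bundle changes no value.

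\subsection{The Reduce-and-Fill Share}\label{sec:def}

Pad so that $m\ge3n$. A \emph{state} $(k,L)$ consists of a number $k\ge1$ of remaining agents and a set $L$ of at least $3k$ remaining ranks. We name the members of $L$ by their \emph{positions} $1,\dots,|L|$ in increasing order. Their values under $v\dn$ are written $x_1\ge x_2\ge\cdots$, and $x(B)$ is the value of a set $B$ of positions.

There are two ways to serve agents in a state. The first is to give one agent one of the sets
\[
R_1=\{1\},\qquad R_2=\{k,k+1\},\qquad R_3=\{2k-1,2k,2k+1\}.
\]
For $k\ge2$, an \emph{$r$-step} moves from $(k,L)$ to $(k-1,L\setminus R_r)$. A state is \emph{reachable} if it is obtained from $(n,[m])$ by some $1$-steps, then some $3$-steps, and then some $2$-steps (possibly none of each kind). At most $n^3$ states are reachable.

The second way serves all $k$ agents. A \emph{filling} is a sequence of cuts $2k=c_0\le c_1\le\dots\le c_k\le|L|$. Its $j$th \emph{bag}, for $j\in[k]$, is
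\[
\{j,\ 2k+1-j\}\ \cup\ \{c_{j-1}+1,\dots,c_j\}.
\]
Positions beyond $2k$ are called \emph{fillers}. Let $f(k,L)$ be the maximum, over all fillings, of the value of the worst bag.

\begin{definition}
Let $g(k,L)=\max\{x(R_1),\,x(R_2),\,x(R_3),\,f(k,L)\}$. The \emph{reduce-and-fill share} is
\[
\RF(v,n)=\min_{(k,L)\text{ reachable}}g(k,L).
\]
\end{definition}

This is a max--min formula in $v\dn$. For $k=1$, both $f$ and $g$ equal the value of all of $L$.

\begin{example}
Take $n=2$ and values $3,3,2,2,2,0$. In the initial state $f=5$ and $x(R_3)=6$, and $g=6$. A $1$-step, $3$-step or $2$-step leaves value $9$, $6$ or $7$, respectively. So $\RF=6$, which here equals the MMS.
\end{example}

\subsection{Computation and Feasibility}

Given a target $t$, the \emph{greedy filling} chooses $c_1,c_2,\dots$ in turn, each as small as possible so that its bag is worth at least $t$. If some filling $c'$ has all bags worth at least $t$, then by induction $c_j$ exists and $c_j\le c'_j$. So greedy succeeds exactly when $t\le f(k,L)$. As $f(k,L)$ is the value of one of at most $km^2$ possible bags, we can try each such value as the target. Thus $f$, an optimal filling, and $\RF$ are all computable in polynomial time.

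\begin{lemma}\label{lem:feasible}
The share $\RF$ is feasible, and an acceptable allocation can be found in polynomial time.
\end{lemma}
\begin{proof}
Run three phases, for $r=1,3,2$ in this order. In each phase, as long as $k\ge2$ and some remaining agent finds $R_r$ acceptable, give it to her and take an $r$-step. This ends in a reachable state $(k,L)$.

We claim that for each remaining agent, $f(k,L)$ is at least her share. This holds for $g(k,L)$ by definition, which settles the case $k=1$. If $k\ge2$, it suffices to check that she rejects $R_1$, $R_2$ and $R_3$. She rejected each of them at the end of its phase, and they have not changed since. Indeed, $3$-steps and $2$-steps do not remove position~$1$. A $2$-step taken with $k'\ge3$ agents removes two of the first $2k'-2$ positions, so the new $R_3$ consists of the same ranks as the old one.

So each remaining agent $i$ has a filling $c^i$ all of whose bags she accepts. Put $d_0=2k$. For $j=1,\dots,k$, choose the unserved agent $i$ with the smallest $c^i_j$, set $d_j=c^i_j$, and give her bag $j$ of the filling $d$. She was unserved in the previous round, so $d_{j-1}\le c^i_{j-1}\le d_j$ (for $j=1$ this is immediate). Hence $d$ is indeed a filling, and she receives a superset of her own $j$th bag. Leftover ranks go to any agent.
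\end{proof}

\subsection{Comparison with the MMS}

Call a state $(k,L)$ \emph{$\mu$-rich} if $L$ splits into $k$ parts, each worth at least $\mu$.

\begin{lemma}\label{lem:step}
A step from a $\mu$-rich state leads to a $\mu$-rich state.
\end{lemma}
\begin{proof}
The set $R_r$ consists of the last $r$ of the first $(r-1)k+1$ positions. By pigeonhole, some part $P$ contains a set $T$ of $r$ of these positions. In the other parts, replace each member of $R_r$ by a distinct member of $T\setminus R_r$. There are enough of these, and they are at least as valuable. We obtain $k-1$ disjoint sets that avoid $R_r$ and are each worth at least $\mu$. Add any unused members of $L\setminus R_r$ to one of them.
\end{proof}

\begin{lemma}\label{lem:core}
In a $\mu$-rich state, $g(k,L)\ge\frac{2k}{3k-1}\mu$. If $k\le4$, then also $g(k,L)\ge\frac45\mu$.
\end{lemma}
\begin{proof}
Assume $\mu>0$. Lower the values until each of the $k$ parts is worth exactly $\mu$, and sort again. No $x_j$ increases, so neither does $g$. It therefore suffices to treat these values.

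Fix any $t>g(k,L)$. Then $R_1,R_2,R_3$ are each worth less than $t$, and the greedy filling with target $t$ fails at some bag $h$. Give bag $h$ all the unused fillers, and give the later bags none. The bags now partition $L$, and bag $h$ is worth less than $t$. Put
\[
y=x_{2k+1},\qquad o_j=\max\{y,\ x_j+x_{2k+1-j}-t\}.
\]
Every other bag $j$ is worth at most $t+o_j$: either it has no fillers, or it was below $t$ before its last filler was added. Since $x(R_2)<t$, we have $o_k=y\le o_h$. Summing over the bags gives
\begin{equation}\label{eq:count}
k\mu\ <\ kt+\sum_{j\ne h}o_j\ \le\ kt+o_1+\dots+o_{k-1}.
\end{equation}
Also, $x_1<t$ and $x(R_2)<t$ give
\begin{equation}\label{eq:over}
o_j\ \le\ x_{2k+1-j}\ \le\ x_{k+1}\ <\ t/2\qquad\text{for all }j\in[k].
\end{equation}
Together these imply $k\mu<(3k-1)t/2$. As $t>g(k,L)$ was arbitrary, the first bound follows. For $k\le2$ it implies the second.

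Now let $k\in\{3,4\}$. Scale so that $\mu=5$, suppose that $g(k,L)<4$, and take $t=4$. Then~\eqref{eq:count} says that $o_1+\dots+o_{k-1}>k$. From $x(R_3)<4$ we get $y<\frac43$ and $x_{2k}+y<\frac83$. We need one more fact, valid for $i<k$ and $j>i$:
\begin{equation}\label{eq:pigeon}
x_{i+1}+\dots+x_j>5(k-i)\quad\Longrightarrow\quad x_i+x_j\le5.
\end{equation}
Indeed, if $x_i+x_j>5$, then each of the first $i$ positions lies in a part that contains no other of the first $j$. Positions $i+1,\dots,j$ must then fit into the other $k-i$ parts.

\medskip\noindent\emph{Three agents.} Here $o_1+o_2>3$, with $o_1\le x_6$ and $o_2\le x_5<2$. Since $x_6+y<\frac83$, we have $o_2\ne y$, so $o_2=x_2+x_5-4$. Since $x_5+x_6>3$, we have $x_3+\dots+x_6>6$, so $x_2+x_6\le5$ by~\eqref{eq:pigeon}. This gives the contradiction
\[
o_1+o_2\ \le\ (x_2+x_6)+x_5-4\ <\ 3.
\]

\noindent\emph{Four agents.} Here $o_1+o_2+o_3>4$, with $o_1\le x_8$, $o_2\le x_7$ and $o_3\le x_6<2$. Since $x_7+x_8+y<4$, we have $o_3\ne y$, so $o_3=x_3+x_6-4$. Therefore
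\[
x_6+x_7+x_8>4\qquad\text{and}\qquad x_3+x_6+x_7+x_8>8.
\]
The first inequality gives $x_4\ge x_5\ge x_6>\frac43$. It follows that $x_4+\dots+x_7>5$ and $x_3+\dots+x_8>10$. By~\eqref{eq:pigeon},
\[
x_3+x_7\le5\qquad\text{and}\qquad x_2+x_8\le5.
\]
If $o_2=x_2+x_7-4$, then
\[
o_1+o_2+o_3\ \le\ (x_2+x_8)+(x_3+x_7)+x_6-8\ <\ 4.
\]
If instead $o_2=y$, then $o_1+o_2<\frac83$. So $o_3>\frac43$, and $x_3+x_6>5$. Now~\eqref{eq:pigeon} forces $x_4+x_5+x_6\le5$, hence $x_6\le\frac53$. Using $o_1\le x_7$,
\[
o_1+o_2+o_3\ \le\ (x_3+x_7)+y+x_6-4\ <\ 5+\tfrac43+\tfrac53-4\ =\ 4.
\]
Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}, part 1]
We have seen that $\RF$ is self-maximizing and polynomial-time computable, and Lemma~\ref{lem:feasible} supplies the allocation. The initial state is $\MMS_n(v)$-rich, so by Lemma~\ref{lem:step} every reachable state is too. Such a state has $k\le n$, and $\frac{2k}{3k-1}$ decreases with $k$. Lemma~\ref{lem:core} now gives both ratios.
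\end{proof}

\subsection{Two Agents}

\begin{proof}[Proof of Theorem~\ref{thm:pos}, part 2]
Let $0<\epsilon<1$ and $K=\lceil1/\epsilon\rceil$, and pad so that $m>K$. Consider the at most $2^Km$ sets of ranks
\[
B=A\cup\{K+1,\dots,j\},\qquad A\subseteq[K],\quad K\le j\le m.
\]
The share is the maximum, over these sets, of $\min\{v\dn(B),v\dn([m]\setminus B)\}$. It is a max--min formula in $v\dn$ of polynomial size. For feasibility, the first agent cuts according to her best $B$, and the second chooses a side. The chooser gets at least half of her total value, which is at least her share.

Let $\mu=\MMS_2(v)$. As before, we may lower the values and sort again, so that the ranks split into two parts worth exactly $\mu$. Every rank beyond $K$ is then worth at most $2\mu/(K+1)\le2\epsilon\mu$. Let $P$ be one of the parts, and let $A=P\cap[K]$. The value of $B$ is at most $\mu$ for $j=K$, and at least $\mu$ for $j=m$. At the first $j$ for which it is at least $(1-\epsilon)\mu$, it is at most $(1+\epsilon)\mu$. For this $j$, both sides are worth at least $(1-\epsilon)\mu$.
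\end{proof}

\section{Discussion}

Our ratios are those of~\cite{BF}. We attain them with a different share, so we do not reprove their bounds for nested shares. Likewise, Lemma~\ref{lem:example} is short at the price of using $n^n$ items.

We do not settle the question, raised in~\cite{BF}, of the best ratio for a feasible, self-maximizing, polynomial-time share. For $n\ge5$ our analysis makes no use of the bound on $x(R_3)$. Any improvement to Lemma~\ref{lem:core}, which concerns a single sorted list of numbers, would improve the guarantee of $\RF$ with no change to the other proofs.

\end{document}
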